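\documentclass{amsart}

\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Hypercyclic subspaces on Fr\'echet spaces from a single hypercyclic vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Menet, there is a mixing operator with a hypercyclic subspace on any separable Fr\'echet space of infinite dimension. We give a short proof which uses only the Hahn--Banach theorem and Birkhoff's transitivity theorem. Except on $\omega$, where it can be written down directly, the subspace is given by one formula: to a fixed point of the operator $I+K$ we add the image of one hypercyclic vector under a power series in $K$. No basic sequence is needed. As a complement, we also prove Menet's criterion for hypercyclic subspaces of type~$1$ without basic sequences.
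\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\K$ is $\R$ or $\C$, $\N=\{1,2,\dots\}$, and $\omega$ is $\K^{\N}$ with the product topology. Operators are linear and continuous.

Let $T$ be an operator on a separable Fr\'echet space $X$. A vector is hypercyclic if its orbit under $T$ is dense, and a hypercyclic subspace is a closed subspace of infinite dimension whose non-zero vectors are all hypercyclic. The operator $T$ is mixing if, given non-empty open sets $U$ and $V$, the set $T^n(U)$ meets $V$ for all large $n$. By Birkhoff's transitivity theorem \cite[Theorem 1.2]{BM}, a mixing operator on $X$ has a hypercyclic vector.

Hypercyclic operators exist on all separable infinite-dimensional Fr\'echet spaces, by the work of Ansari \cite{Ansari}, Bernal \cite{Bernal}, and Bonet and Peris \cite{BP}. Operators with a hypercyclic subspace were found by Le\'on and Montes \cite{LM} in the Banach case, by Bernal \cite{Bernal2} and Petersson \cite{Petersson} in the presence of a continuous norm, and by B\`es and Conejero \cite{BC} on $\omega$. Menet \cite[Theorem 2.8]{Menet} then settled a problem of \cite{BC} by showing that \emph{any separable Fr\'echet space of infinite dimension carries a mixing operator which has a hypercyclic subspace}. His proof constructs basic sequences in spaces without continuous norm, shows that they are stable under perturbation, and uses them to extend a criterion of Montes \cite{Montes} along the lines of \cite{Menet2}. It also quotes a structural lemma from \cite{BP}, a mixing theorem from \cite{Grivaux} and the result of \cite{BC}.

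Our aim is a simpler proof of this theorem. It rests on the following observation. If $y$ is hypercyclic for $T$, if $Tx=x$, and if the operator $A$ commutes with $T$ and has dense range, then $x+Ay$ is hypercyclic, because
\[T^k(x+Ay)=x+AT^ky.\]
For the operators $T=I+K$ considered in \cite{Menet}, every non-zero convergent power series in $K$ is such an operator $A$. It is therefore enough to let the coefficients of the series depend linearly on $x$. This replaces the basic sequences, their perturbation theory and the extended criterion of Montes.

Two earlier ideas lie behind this argument. Herrero \cite{Herrero} and Bourdon \cite{Bourdon} applied polynomials in $T$ to one hypercyclic vector to get a dense subspace of hypercyclic vectors. Chan \cite{Chan} obtained hypercyclic subspaces as images of a closed subspace under a small perturbation of the identity, which he took hypercyclic for a left multiplication operator (see also \cite{CT,BMP}). In recent related work, Barbosa \cite{Barbosa} selects a basic sequence in the Herrero--Bourdon subspace to characterize the operators with a hypercyclic subspace on complex Banach spaces. We are not aware of an earlier use of the power series formula, or of the interpolation argument by which we prove mixing.

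In Section~\ref{crit}, we turn the above observation into a criterion. In Section~\ref{exist}, we verify its assumptions and treat $\omega$, which completes the proof of Menet's theorem (Theorem~\ref{main}). Section~\ref{type1} is not needed for this proof. It shows that two of our lemmas also give his general criterion for sequences of operators.

\section{A criterion for perturbations of the identity}\label{crit}

In this section, $X$ is a Fr\'echet space. We work with operators which behave like a backward shift on a dense subspace.

\begin{definition}
An operator $K$ on $X$ satisfies \emph{condition} (B) if there is a dense subspace $F$ such that $K(F)=F$ and $F\subset\bigcup_{m\ge1}\ker K^m$.
\end{definition}

In this case, each formal power series $\varphi$ defines a linear map $\varphi(K):F\to F$, all the sums being finite, and $(\varphi\psi)(K)=\varphi(K)\psi(K)$. If $\psi(0)\ne0$, then $\psi$ has a formal reciprocal, so $\psi(K)$ is a bijection of $F$. Since a non-zero series has the form $t^m\psi(t)$ with $\psi(0)\ne0$, we get
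\begin{equation}\label{onto}
\varphi(K)(F)=F\qquad\text{whenever }\varphi\ne0.
\end{equation}

The next lemma is known. It originates in the work of Salas \cite{Salas} and Grivaux \cite{Grivaux} on weighted shifts, and it is contained in \cite[Section 5]{Shkarin}, whose proof goes through a computation of determinants. Here we read it off from Lagrange's formula.

\begin{lemma}\label{mix}
If $K$ satisfies condition {\upshape(B)}, then $T=I+K$ is mixing.
\end{lemma}
\begin{proof}
As $T$ is a bijection of $F$, its negative powers are defined on $F$. Let $x\in F$. Choose $m\ge1$ with $K^mx=0$, and then $u\in F$ with $K^mu=x$. The orbit
\[T^au=\sum_{i<2m}\binom ai K^iu\qquad(a\in\Z)\]
is a polynomial in $a$ of degree less than $2m$. For $n\in\Z$ with $|n|>m$, we interpolate it at the $2m+1$ points of $\Lambda=\{0,\dots,m\}\cup\{n+1,\dots,n+m\}$. The coefficient of degree $2m$ in Lagrange's formula must vanish, that is,
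\[\sum_{a\in\Lambda}\frac{T^au}{\prod_{b\in\Lambda\setminus\{a\}}(a-b)}=0.\]
After multiplication by $m!\,(-n)^m$, this reads
\[\sum_{j=0}^m(-1)^{m-j}\binom mj\Big(\prod_{i=1}^m\frac{n}{n+i-j}\Big)T^ju=T^nv_n(x),
\qquad v_n(x)=\sum_{j=1}^m\beta_{n,j}T^ju.\]
Here $\beta_{n,j}=O(1/|n|)$, because the denominator attached to $a=n+j$ is a polynomial in $n$ of degree $m+1$. The left-hand side tends to $(T-I)^mu=x$. Hence
\[v_n(x)\to0\quad\text{and}\quad T^nv_n(x)\to x\qquad\text{as }|n|\to\infty.\]
For $x,x'\in F$, the vectors $z_n=T^{-n}v_{-n}(x)+v_n(x')$ thus satisfy $z_n\to x$ and $T^nz_n\to x'$ as $n\to+\infty$. Since $F$ is dense, $T$ is mixing.
\end{proof}

Our subspaces will be closed because of a standard estimate.

\begin{lemma}\label{closed}
Let $p$ be a continuous seminorm on $X$, $M_0$ a closed subspace and $J:M_0\to X$ a linear map. Suppose that for each continuous seminorm $q$ there is a constant $C_q$ such that $q(Jx-x)\le C_q\,p(x)$ on $M_0$, and that $C_p\le\frac12$. Then $p(x)\le2p(Jx)$ on $M_0$, the map $J$ is injective and $J(M_0)$ is closed.
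\end{lemma}
\begin{proof}
The triangle inequality gives $p(x)\le2p(Jx)$, and then
$q(x)\le q(Jx)+2C_q\,p(Jx)$.
So the continuous map $J$ is an isomorphism onto its range, which is therefore complete.
\end{proof}

We come to the main step.

\begin{theorem}\label{series}
Let $X$ be separable, let $K$ satisfy condition {\upshape(B)} and let $p$ be a continuous seminorm on $X$. Suppose that
\begin{enumerate}
\item for each continuous seminorm $q$ there is a constant $C_q$ such that $q(Kx)\le C_q\,p(x)$ on $X$, and $C_p\le\frac12$;
\item there are a closed infinite-dimensional subspace $M_0\subset\ker K$ and linear functionals $(f_n)_{n\ge1}$, with $|f_n|\le p$, which separate the points of $M_0$.
\end{enumerate}
Then $T=I+K$ is mixing and has a hypercyclic subspace.
\end{theorem}
\begin{proof}
By Lemma~\ref{mix}, $T$ is mixing, so it has a hypercyclic vector $y$. After scaling, $p(y)\le\frac12$. By (1), we have $q(K^nz)\le2^{1-n}C_q\,p(z)$ for $n\ge1$ and $z\in X$. Each $x\in M_0$ therefore defines an operator
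\[A_x=\sum_{n=1}^\infty f_n(x)K^n,\qquad\text{with}\quad q(A_xz)\le2C_q\,p(x)\,p(z).\]
Lemma~\ref{closed} applies to the linear map $Jx=x+A_xy$, so that
\[M=\Big\{x+\sum_{n=1}^\infty f_n(x)K^ny:\ x\in M_0\Big\}\]
is a closed infinite-dimensional subspace. Let $x\in M_0\setminus\{0\}$. Some $f_n(x)$ is non-zero, so $A_x$ has dense range by \eqref{onto}, and it maps the orbit of $y$ onto a dense set. As $T^kJx=x+A_xT^ky$ for all $k\ge0$, the vector $Jx$ is hypercyclic.
\end{proof}

\section{Existence on separable Fr\'echet spaces}\label{exist}

As in \cite{Menet}, the space $\omega$ is treated apart from the others.

\subsection{Seminorms with a kernel of infinite codimension}

We adapt the classical construction of Markushevich bases. The even steps give a system of the kind used in \cite{BP}. The odd steps give a closed infinite-dimensional subspace which meets $\ker p$ only at $0$; the existence of such a subspace is also a case of a theorem of Wilansky and Kalton (see \cite{KT}).

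\begin{lemma}\label{bio}
Let $X$ be a separable Fr\'echet space and $p$ a continuous seminorm whose kernel has infinite codimension. There are vectors $(x_n)_{n\ge1}$ with dense span and linear functionals $(f_n)_{n\ge1}$ such that $|f_n|\le p$, $f_n(x_m)=\delta_{n,m}$, and the $f_n$ separate the points of $M_0=\overline{\spn}\{x_n:n\text{ odd}\}$.
\end{lemma}
\begin{proof}
Let $(U_j)_{j\ge1}$ be a base of non-empty open sets. By Hahn--Banach, the open sets $\{g\ne0\}$, $g\in X'$, cover $X\setminus\{0\}$. A countable subcover yields a sequence $(g_k)_{k\ge1}$ in $X'$ which separates the points of $X$.

Suppose that $x_i$ and $f_i$ have been chosen for $i<n$. Then $Pz=z-\sum_{i<n}f_i(z)x_i$ is a projection onto $E=\bigcap_{i<n}\ker f_i$, and $p(Pz)\le Cp(z)$ with $C=1+\sum_{i<n}p(x_i)$. Since $\ker p$ contains no subspace of finite codimension in $X$, we can pick $v\in E\setminus\ker p$ as follows:
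\begin{itemize}
\item if $n$ is odd, we take $v$ in $E\cap\ker g_1\cap\dots\cap\ker g_n$;
\item if $n=2j$, we take $v$ in $P(U_j)$, a set which spans $E$.
\end{itemize}
Let $x_n=Cv/p(v)$. Hahn--Banach gives a linear functional $h$ with $|h|\le p/C$ and $h(x_n)=1$. Then $f_n=h\circ P$ satisfies $|f_n|\le p$ and $f_n(x_n)=1$, and we have $f_n(x_i)=f_i(x_n)=0$ for $i<n$.

The span of $x_1,\dots,x_{2j}$ meets $U_j$, so the span of all the $x_n$ is dense. Moreover, for each $k$, the identity
\[g_k(x)=\sum_{n<k}g_k(x_n)f_n(x)\]
holds when $x=x_m$ with $m$ odd, hence for all $x\in M_0$. A vector of $M_0$ annihilated by all the $f_n$ is thus annihilated by all the $g_k$, and is zero.
\end{proof}

\subsection{The space $\omega$}

The first assertion below is classical, and the hypercyclic subspace in the second is due to B\`es and Conejero \cite{BC}. We include direct proofs.

\begin{lemma}\label{omega}
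An infinite-dimensional Fr\'echet space $X$ on which the kernels of all continuous seminorms have finite codimension is isomorphic to $\omega$. The backward shift $B(a_1,a_2,\dots)=(a_2,a_3,\dots)$ on $\omega$ is mixing and has a hypercyclic subspace.
\end{lemma}
\begin{proof}
Let $(p_j)$ be an increasing sequence of seminorms defining the topology. The dual $X'$ is the union of the finite-dimensional spaces $(X/\ker p_j)'$, so it has an algebraic basis $(\phi_n)_{n\ge1}$. Each $p_j$ is dominated by a multiple of some $\max_{n\le N}|\phi_n|$. Hence $x\mapsto(\phi_n(x))_n$ is an isomorphism onto a subspace of $\omega$. This subspace is closed because $X$ is complete, and dense because the $\phi_n$ are linearly independent.

Any two finite words can be prescribed as the beginnings of $x$ and $B^nx$ once $n$ is large, so $B$ is mixing. Let $W$ be the set of non-empty finite words over a countable dense subset of $\K$ containing $1$. Split $\N$ into intervals $I_{j,w}$, $(j,w)\in\N\times W$, where $I_{j,w}$ has the length of $w$. For $a\in\omega$, let $Ra$ be the sequence which equals $a_jw$ on $I_{j,w}$ for all $j$ and $w$. The one-letter word $w=1$ shows that each $a_j$ is a coordinate of $Ra$. So $R$ is an isomorphism onto its range, which is thus closed and infinite-dimensional. If $a_j\ne0$, then for each $w\in W$ the orbit of $Ra$ contains a sequence beginning with $a_jw$, so this orbit is dense.
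\end{proof}

\subsection{Menet's theorem}

The operator used below is, up to its weights, the one in \cite{Menet}. On Banach spaces, hypercyclic operators with an infinite-dimensional space of fixed points were constructed by Grivaux \cite{Grivaux0}.

\begin{theorem}[{\cite[Theorem 2.8]{Menet}}]\label{main}
Let $X$ be a real or complex separable Fr\'echet space of infinite dimension. Then some mixing operator on $X$ has a hypercyclic subspace.
\end{theorem}
\begin{proof}
By Lemma~\ref{omega}, we may assume that the kernel of some continuous seminorm $p$ has infinite codimension. Take $(x_n)$, $(f_n)$ and $M_0$ from Lemma~\ref{bio}. Let $p=p_1\le p_2\le\cdots$ be seminorms defining the topology, choose $c_n>0$ with $c_np_n(x_n)\le2^{-n-1}$, and set
\[Kx=\sum_{n=1}^\infty c_nf_{2n}(x)\,x_n.\]
Assumption (1) of Theorem~\ref{series} holds with $C_q=\sum_nc_nq(x_n)<\infty$. We have $Kx_{2n}=c_nx_n$ for all $n$, and $Kx_n=0$ for odd $n$. Hence $K$ satisfies condition (B) with $F=\spn\{x_n:n\ge1\}$, and $M_0\subset\ker K$, which gives assumption (2). By Theorem~\ref{series}, the operator $I+K$ is as required.
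\end{proof}

\section{A complement on hypercyclic subspaces of type $1$}\label{type1}

For a sequence of operators $T_n:X\to Y$, a vector $x$ is hypercyclic if $\{T_nx:n\ge1\}$ is dense in $Y$. Following \cite{Menet}, a hypercyclic subspace is of type $1$ if some continuous seminorm is a norm on it. Power series are no longer available in this setting, but Baire's theorem provides a substitute for the vectors $K^ny$, in the spirit of \cite{Chan,CT,BMP}.

\begin{theorem}[{\cite[Theorem 1.10 and Remark 1.11]{Menet}}]
Let $X$ be a Fr\'echet space, $p$ a continuous seminorm on $X$, and $Y$ a separable space whose topology is given by seminorms $q_1\le q_2\le\cdots$. Let $T_n:X\to Y$ be operators and $(n_k)$ an increasing sequence in $\N$ such that
\begin{enumerate}
\item $T_{n_k}x\to0$ for all $x$ in a dense set $X_0\subset X$;
\item $\bigcup_kT_{n_k}(V)$ is dense in $Y$ for each neighbourhood $V$ of $0$;
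\item $(T_{n_k}x)_k$ converges for all $x$ in a closed subspace $M_1$ in which $M_1\cap\ker p$ has infinite codimension.
\end{enumerate}
Then $(T_n)$ has a hypercyclic subspace on which $p$ is a norm.
\end{theorem}
\begin{proof}
We may assume that $n_k=k$. We may also assume that $M_1$ is separable, by passing to the closed span of a sequence which is linearly independent modulo $\ker p$. Lemma~\ref{bio}, applied to $M_1$, gives a closed infinite-dimensional subspace $M_0\subset M_1$ whose points are separated by functionals $f_n$ with $|f_n|\le p$. In particular, $p$ is a norm on $M_0$.

Let $(w_l)$ be dense in $Y$, and let $\ell^1(X)$ be the Fr\'echet space of sequences $(y_n)$ in $X$ such that $\sum_nq(y_n)<\infty$ for each continuous seminorm $q$ on $X$. For $j,l,m\in\N$, consider the open set
\[G_{j,l,m}=\bigcup_{k\ge m}\Big\{(y_n)\in\ell^1(X):\ \sum_{n=1}^\infty q_m(T_ky_n-\delta_{n,j}w_l)<\frac1m\Big\}.\]
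We check that it is dense. It suffices to approximate a finitely supported sequence $(y_n)$ with terms in $X_0\cup\{0\}$. Put $\varepsilon=1/(4m)$. By (1), there is $N\ge m$ such that $\sum_nq_m(T_ky_n)<2\varepsilon$ for $k\ge N$. Let $V$ be any neighbourhood of $0$ so small that $q_m(T_kv)<\varepsilon$ for $v\in V$ and $k<N$. By (2), we have $q_m(T_kv-w_l)<\varepsilon$ for some $v\in V$ and some $k$. If $k\ge N$, adding $v$ to $y_j$ produces an element of $G_{j,l,m}$. If $k<N$, then $q_m(w_l)<2\varepsilon$, and $(y_n)$ already belongs to $G_{j,l,m}$.

By Baire's theorem, some $(y_n)$ with $\sum_np(y_n)<\frac12$ lies in all the sets $G_{j,l,m}$. Let $Jx=x+\sum_nf_n(x)y_n$ for $x\in M_0$. By Lemma~\ref{closed}, the subspace $J(M_0)$ is closed and infinite-dimensional, and $p$ is a norm on it. Given $x\in M_0\setminus\{0\}$, choose $j$ with $f_j(x)\ne0$ and a limit $w$ of $(T_kx)$. For all $l$ and $m$, there is $k\ge m$ such that
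\[q_m\big(T_kJx-T_kx-f_j(x)w_l\big)\le p(x)/m.\]
The closure of the orbit of $Jx$ therefore contains the dense set $\{w+f_j(x)w_l:l\ge1\}$.
\end{proof}

\end{document}
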